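\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\BG}{\mathsf{BG}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact Recovery of a Planted Vector in a Subspace:\\ The Trade-off Between Time, Sparsity, and Dimension}
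\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $v\in\RR^N$ with $k=N\rho$ nonzero entries is hidden in an otherwise random subspace of dimension $n$. Mao and Wein showed that a spectral method estimates a Bernoulli--Gaussian $v$ when $n\rho\ll\sqrt N$ and $n\ll N$, and that polynomials of polylogarithmic degree cannot detect it when $n\rho\gg\sqrt N$. We treat the whole range $k\le N-n$ in which $v$ is the unique sparsest vector of the subspace, and we hide no logarithms. The governing quantity is
\[
\kappa=\min\Big\{k,\ n,\ \frac{n^2\rho^2}{(1-\rho)^2(N-n)}\log\frac{eN}{N-n}\Big\}.
\]

(1) We recover $v$ exactly in time $N^{O(1+\kappa)}$. The nonzero entries may be arbitrary if $\rho\le 1/3-\eta$ for a fixed $\eta>0$, and $\rho$ is unrestricted if they are Gaussian. For example, if $\rho\le1/4$ and $n\le N/2$, the time is $N^{O(1+n^2\rho^2/N)}$, which is polynomial whenever $n\rho=O(\sqrt N)$. The previous subexponential bound, due to Guruswami, Hsieh, and Raghavendra, is $\exp(\tilde O(n^2/N))$.

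(2) For every such $(N,n,k)$, there is a prior on $v$ covered by (1) under which polynomials of degree $c\kappa$ fail to detect $v$, where $c>0$ is an absolute constant. We also find the low-degree threshold for a Gaussian basis with $n>N$, a case left open by Mao and Wein.
\end{abstract}

\section{Introduction}

Let $V\subset\RR^N$ be spanned by a sparse vector $v$ and $n-1$ random vectors. How long does it take to find $v$ from a basis of $V$? The question arose in dictionary learning \cite{SWW} and has become a standard test for convex, spectral, and sum-of-squares methods \cite{DH,BKS,QSW,HSSS}. For $n\ll N$, Mao and Wein \cite{MW} located the limit of spectral methods up to polylogarithmic factors. Here we give one formula for the running time at, below, and beyond that limit, for subspaces of every dimension, and we match its exponent with a low-degree lower bound.

\subsection{Models}

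\begin{model}[Orthonormal basis]\label{mod:orth}
Let $1\le n<N$ and let $v\in\RR^N$ be a unit vector. Let $V$ be the span of $v$ and $n-1$ independent $\cN(0,I_N)$ vectors. The input is any $\hat Y\in\RR^{N\times n}$ whose columns are an orthonormal basis of $V$.
\end{model}

\begin{model}[Gaussian basis]\label{mod:gauss}
Let $x\in\RR^N$, and let $G\in\RR^{N\times(n-1)}$ have i.i.d.\ $\cN(0,1)$ entries. The input is $Y=[x\ \,G]\,Q$, where $Q$ is an unknown orthogonal matrix that may depend on $G$. We write $u^\top$ for the first row of $Q$, so that $Yu=x$.
\end{model}

\begin{definition}[Priors]
We write $v\sim\SG(N,k)$, for \emph{sparse Gaussian}, if $v=x/\|x\|$, where $x$ has i.i.d.\ centered Gaussian entries on a uniformly random support of size $k$. We write $x\sim\BG(N,\rho)$, for \emph{Bernoulli--Gaussian}, if the $x_i$ are i.i.d., equal to $0$ with probability $1-\rho$ and drawn from $\cN(0,1/\rho)$ otherwise.
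\end{definition}

\noindent Conditional on its support size $k$, a normalized Bernoulli--Gaussian vector has law $\SG(N,k)$. In Model~\ref{mod:orth} we always set
\[
k=\|v\|_0,\qquad \rho=k/N,\qquad \delta=1-\rho,\qquad m=N-n .
\]

\subsection{Problems and Main Results}

\begin{problem}[Exact recovery]
Under Model~\ref{mod:orth}, output $v$ or $-v$.
\end{problem}

\begin{problem}[Detection]\label{prob:detect}
Let $\pi$ be a prior on unit vectors. Under $\cQ$, the subspace $V$ is uniformly random of dimension $n$. Under $\cP$, we draw $v\sim\pi$ and then $V$ as in Model~\ref{mod:orth}. Given $V$, decide between $\cQ$ and $\cP$.
\end{problem}

For $n\ge2$, the planted vector is almost surely the unique sparsest direction in $V$ if and only if $k\le N-n$ (Lemma~\ref{lem:unique}). We call $(N,n,k)$ \emph{admissible} if $n\ge1$ and $1\le k\le N-n$, and we define
\begin{equation}\label{eq:kappa}
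\kappa_0:=\frac{n^2\rho^2}{\delta^2m},\qquad
\kappa:=\min\Big\{k,\ n,\ \kappa_0\log\frac{eN}{m}\Big\}.
\end{equation}

\begin{theorem}[Summary of Theorems~\ref{thm:main} and~\ref{thm:lower}]
Let $(N,n,k)$ be admissible.
\begin{itemize}
\item Upper bound: Suppose that $v$ is any vector with $\rho\le1/3-\eta$ for a fixed $\eta>0$, or that $v\sim\SG(N,k)$. An algorithm that is not told $k$ recovers $v$ exactly in time $N^{O(1+\kappa)}$ with probability at least $0.99$. The probability tends to $1$ if $\delta^2N\to\infty$.
\item Lower bound: For some prior of one of these two kinds, polynomials of degree at most $c\kappa$ in the orthogonal projector onto $V$ have bounded advantage in Problem~\ref{prob:detect}. If $n/N$ is bounded away from $1$, the prior can be taken to be $\SG(N,k)$.
\end{itemize}
\end{theorem}

\noindent Evaluating a polynomial of degree $D$ term by term takes time $N^{O(D)}$, and it is in this sense that the two bounds match. The lower bound concerns polynomials only. We do not prove the conjecture of \cite{MW} that every polynomial-time algorithm fails when $n\rho\gg\sqrt N$.

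The main part of the algorithm has three stages. A polynomial of degree $O(1+\kappa)$ first produces a matrix that is only weakly correlated with $uu^\top$, and only with probability $e^{-O(1+\kappa)}$. That matrix then supplies the weights for a spectral step, which finds $u$. Finally, we repeat both stages with fresh added noise, and reverse hypercontractivity shows that some repetition succeeds on all but a small fraction of inputs. Because the first stage has so modest a goal, it can be analyzed by comparing two second moments, and no logarithm is lost.

\subsection{Statistical Reformulations}

The rows of $[x\ \,G]$ are independent, so Model~\ref{mod:gauss} is a form of non-Gaussian component analysis. The rows of $\hat Y$ are dependent, and \cite{HSSS,MW} control the dependence by perturbation estimates. It can instead be removed exactly, at the cost of shrinking the planted vector by a factor of about $\sqrt{1-n/N}$.

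\begin{proposition}\label{prop:reduce}
Under Model~\ref{mod:orth}, let $W$ be an independent $n\times n$ Wishart matrix with identity covariance and $N-1$ degrees of freedom. Then
\[
\hat YW^{1/2}=[\,rv\ \ G\,]\,Q,
\]
where $Q$ is orthogonal, $G$ has i.i.d.\ $\cN(0,1)$ entries, and $r>0$ is independent of $G$ with $r^2\sim\chi^2_{N-n}$.
\end{proposition}

\subsection{Organization}
Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:upper} and~\ref{sec:lower} state the upper and lower bounds, and Sections~\ref{sec:pf-upper} and~\ref{sec:pf-lower} prove them. The appendices contain two concentration lemmas and the classical results that we quote.

\subsection{Notation}
The letters $c,C$ denote positive constants that may change from line to line; they are absolute unless we say otherwise. The symbols $\ll$, $\gg$, and $\tilde O$ hide powers of $\log N$ and appear only in comparisons with earlier work. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. A leading eigenvector is a unit eigenvector whose eigenvalue is largest in absolute value. The monic Hermite polynomials are $H_j$, so $H_2(x)=x^2-1$ and $H_4(x)=x^4-6x^2+3\ge-6$. The elementary symmetric polynomials are $e_j$, with $e_0=1$ and $e_{-1}=0$.

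Running times refer to exact real arithmetic with access to Gaussian samples. Solving a linear program or diagonalizing a symmetric matrix counts as a polynomial-time operation.

\section{Related Work}\label{sec:related}

\subsubsection*{Planted Sparse Vector}
Linear programming recovers $v$ when $\rho\ll n^{-1/2}$ and $n\le cN$ \cite{SWW,DH}. Sum-of-squares succeeds when $\rho\le c$ and $n\sqrt\rho\le c\sqrt N$ \cite{BKS}, and a fast spectral method succeeds when $\rho\le c$ and $n\ll\sqrt N$ \cite{HSSS}. Mao and Wein \cite{MW} sharpened the last result to $n\rho\ll\sqrt N$ and $n\ll N$. Their recovery is approximate for Bernoulli--Gaussian vectors and exact for Bernoulli--Rademacher vectors. Diakonikolas, Hopkins, Pensia, and Tiegel \cite{DHPT} approach the same condition with sum-of-squares certificates, in time $N^{O(1/\varepsilon)}$ when $N\gg\rho^2n^{2+\varepsilon}$ and $\rho=o(1)$. Our spectral step reweights the matrix of \cite{HSSS,MW}, and our rounding by a linear program follows \cite{BKS,QSW}.

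\subsubsection*{Comparison to Guruswami et al.\ (2024)}
The closest earlier result is that of Guruswami, Hsieh, and Raghavendra \cite{GHR}, who recover a planted sparse vector in time $\exp(\tilde O(n^2/N))$. The use of elementary symmetric polynomials of fourth powers, with the few largest coordinates treated separately, goes back to their work. Our exponent gains the factor $\rho^2$. If $n=N^{0.8}$ and $\rho=N^{-0.25}$, for instance, the time falls from $\exp(\tilde O(N^{0.6}))$ to $\exp(\tilde O(N^{0.1}))$.

\subsubsection*{Other Smooth Trade-offs}
Guessing part of the support gives subexponential algorithms for sparse PCA \cite{DKWB}, and we use this idea when $n$ is proportional to $N$. For tensor PCA, a trade-off without logarithmic losses was predicted in \cite{KWB} and obtained by Li \cite{Li} and by Kothari and Xu \cite{KX}; see \cite{SH} for $k$XOR. Those models have independent noise in each entry, which an empirical fourth-moment tensor does not. Our splitting of a sample into two noisy copies is the Gaussian cloning of \cite{BBH}. Amplification by noise operators is used for planted clique in \cite{NR}.

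\subsubsection*{Low-degree Lower Bounds}
We refer to \cite{KWB} for the framework. The proof in \cite{MW} reaches degree about $(n^2\rho^2/N)^{1/12}$ for a Gaussian basis. Related bounds are known for the negatively spiked Wishart model \cite{RIP}, for non-Gaussian component analysis \cite{DuH}, and for statistical queries \cite{DiH}. Such bounds are evidence of hardness and can mislead. Lattice reduction beats them when the entries of $v$ are discrete \cite{DK,ZSWB}, and \cite{JV} gives a counterexample in robust subspace recovery. Our lower bounds hold for priors whose nonzero entries are continuous.

\section{Estimation of a Planted Vector}\label{sec:upper}

\subsection{Estimation from a Gaussian Basis}

Let $\ell\ge1$ be an integer and put $p=9^{-4\ell}/16$. The procedure $\textsc{List}(Y,\ell)$ makes $\lceil(N/p)^3\log N\rceil$ independent trials and returns all the vectors that they produce. One trial is as follows.

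\begin{enumerate}
\item Draw $N\times n$ standard Gaussian matrices $Z,Z'$, and let $y_i^\pm$ be the rows of $Y^\pm=\frac12(Y+Z)\pm\frac1{\sqrt2}Z'$. Split $[N]$ into sets $I$ and $J$ by fair coin flips.
\item Put $q_i(w)=\ip{w}{y_i^+}^4-6\ip{w}{y_i^+}^2\|w\|^2+3\|w\|^4$ and compute
\begin{equation}\label{eq:B}
F(w)=e_\ell\big((q_i(w))_{i\in I}\big),\qquad B=\EE_{w\sim\cN(0,I_n)}\big[F(w)\,ww^\top\big].
\end{equation}
If $B=0$, end the trial. Otherwise let $A_0=B/\|B\|_F$ and $A_{j+1}=A_j^2/\|A_j^2\|_F$.
\item For all integers $0\le j,j'\le10\log N$, take $A=A_j$ and $L=2^{j'}$. Let $\psi_i$ be the point of $[-L,L]$ nearest to $\xi_i=\ip{y_i^+}{Ay_i^+}-\Tr A$. Output, with both signs, a leading eigenvector of
\begin{equation}\label{eq:M}
M=\sum_{i\in J}\psi_i\big(y_i^-(y_i^-)^\top-I_n\big).
\end{equation}
\end{enumerate}

\noindent The polynomial $F$ has degree $4\ell$, so $B$ can be computed by expanding $F$ into monomials. For $n\le N$, the whole procedure takes time $N^{O(\ell)}$. To state its guarantee, let
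\[
\Lambda=\sum_{i=1}^NH_4(x_i),\qquad \Sigma_j=\sum_{i=1}^N(1+x_i^2)^j .
\]

\begin{theorem}\label{thm:list}
There are constants $c,C>0$ for which the following holds. Assume Model~\ref{mod:gauss} with $4\ell\le n\le N$, $\|x\|^2\le4N$, $\Lambda>0$, and
\begin{equation}\label{eq:eps}
\epsilon^2:=\frac1{\Lambda^2}\Big(\frac{n^2N}{\ell}+n\Sigma_3+\ell\,\Sigma_4\Big)\le c .
\end{equation}
Then, with probability at least $1-2/N$, the output of $\textsc{List}(Y,\ell)$ contains a unit vector $w$ with $\|w-u\|\le C\epsilon$.
\end{theorem}

\noindent A typical $x\sim\BG(N,\rho)$ has $\Lambda\approx3N(1-\rho)/\rho$. For $n\le N/2$, the first term in \eqref{eq:eps} is then of order $\kappa_0/\ell$.

\subsection{Estimation from an Orthonormal Basis}

For a nonzero linear functional $\phi$ on $V$, let $\LP(\phi)$ be a minimizer of $\|z\|_1$ over $z\in V$ with $\phi(z)=1$. The algorithm \textsc{Recover} forms $Y=\hat YW^{1/2}$ as in Proposition~\ref{prop:reduce}. For $\ell=1,2,\dots$ it then generates the following candidates.

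\begin{enumerate}
\item[(R1)] For each $S\subset[N]$ with $|S|\le4\ell$ or $|S|\ge N-4\ell$: a nonzero vector of $V$ that vanishes on $S$, if there is one.
\item[(R2)] For each $a\in\mathbb Z^N\setminus V^\perp$ with $\|a\|_0\le\ell$ and $\|a\|_\infty\le N$: the vector $\LP(\ip{a}{\cdot})$.
\item[(R3)] For each $S\subset[N]$ with $|S|\le\ell$ and $4\ell\le n\le N-|S|$, run \textsc{List} with parameter $\ell$ on $Y$ with the rows in $S$ deleted. From each output, take $N^4$ steps of
\begin{equation}\label{eq:descent}
w\leftarrow\frac{w-N^{-2}(I_n-ww^\top)\Phi(w)}{\|w-N^{-2}(I_n-ww^\top)\Phi(w)\|},\qquad \Phi(w)=\frac1NY^\top\sign(Yw).
\end{equation}
Each iterate $w$, including the initial one, gives the candidate $\LP(\phi_w)$, where $\phi_w(Yz)=\ip wz$.
\end{enumerate}

\noindent The algorithm stops at the first candidate with at least $n$ zero entries and returns it, normalized. The levels up to $\ell$ take time $N^{O(\ell)}$ in total.

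\begin{theorem}\label{thm:main}
Fix $\eta\in(0,1/12]$. There is $C=C(\eta)$ for which the following holds. Assume Model~\ref{mod:orth} with $(N,n,k)$ admissible, and suppose that either
\begin{enumerate}
\item[(a)] $v$ is any unit vector with $\rho\le1/3-\eta$, or
\item[(b)] $v\sim\SG(N,k)$.
\end{enumerate}
Then \textsc{Recover} returns $\pm v$ almost surely. With probability at least $1-C/(\delta^2N)$, it does so within time $N^{C(1+\kappa)}$.
\end{theorem}

\noindent If $\delta^2N$ is bounded, then $\min\{k,n\}=O(1+\kappa)$, and (R1) alone succeeds almost surely in time $N^{O(1+\kappa)}$. After enlarging the constant in the exponent, the time bound therefore holds with probability at least $0.99$ for all admissible parameters.

\subsection{Application to Special Planted Vectors}

\begin{corollary}\label{cor:bg}
Fix $c,A>0$. Assume Model~\ref{mod:orth} with $v=x/\|x\|$ and $x\sim\BG(N,\rho)$. Suppose that $N\rho\to\infty$, $\rho\le1-c$, $n\le(1-c)N$, and $n\rho\le A\sqrt N$. Then \textsc{Recover} returns $\pm v$ in polynomial time with probability $1-o(1)$.
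\end{corollary}

\begin{proof}
With probability $1-o(1)$, the support size is $k=(1+o(1))N\rho$. Since $\min\{\rho,n/N\}=o(1)$, the triple $(N,n,k)$ is then admissible, and $\kappa=O_c(A^2)$. Condition on $k$ and apply Theorem~\ref{thm:main}(b).
\end{proof}

\noindent This removes the polylogarithmic factors from the conditions in \cite{MW} and makes the recovery exact, at the price of a larger polynomial running time.

The constant $1/3$ in Theorem~\ref{thm:main}(a) reflects a real change in the problem. For a Bernoulli--Rademacher vector of density $1/3$, the fourth cumulant vanishes, and the low-degree threshold moves from $n\approx N^{1/2}$ to $n\approx N^{1/3}$ \cite{DuH}.

\section{Detection of a Planted Vector and Low-Degree Lower Bounds}\label{sec:lower}

\subsection{Reduction from Detection to Estimation}
Under $\cQ$, almost surely no nonzero vector of $V$ has $n$ zeros. Any algorithm for exact recovery therefore yields a test: run it with a time limit, and declare $\cP$ if it returns such a vector. So evidence for the hardness of detection is also evidence for the hardness of exact recovery.

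\subsection{Lower Bounds}
For Problem~\ref{prob:detect}, define
\[
\Adv_{\le D}=\sup_f\frac{\EE_\cP f}{\sqrt{\EE_\cQ f^2}},
\]
where $f$ ranges over polynomials of degree at most $D$ in the entries of the orthogonal projector onto $V$. By conditioning on $V$, a bound on $\Adv_{\le D}$ also applies to degree-$D$ polynomials in any number of standard Gaussian samples from $V$ and $V^\perp$.

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$ such that the following holds for all admissible $(N,n,k)$.
\begin{enumerate}
\item[(a)] Let $\pi=\SG(N,k)$ and $K=\min\{k,n,\kappa_0\}$. If $D\le cK$, then $\Adv_{\le D}^2\le1+C/\sqrt K$.
\item[(b)] Suppose that $m\le cN$. Let $\pi$ be a prior under which the support is a uniform $k$-subset, the signs are uniform given the magnitudes, and $\|v\|_\infty\le2/\sqrt k$. If $D\le\kappa$, then $\Adv_{\le D}^2\le1+C/\log(N/m)$.
\end{enumerate}
\end{theorem}

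\noindent For an example in (b), draw the nonzero entries uniformly from $[-2,-1]\cup[1,2]$ and normalize. When $m>cN$, the logarithm in \eqref{eq:kappa} is bounded, so $K$ is of order $\kappa$. Hence one of the two parts always reaches a degree of order $\kappa$. For the particular prior $\SG(N,k)$ with $m=o(N)$, a factor of at most $\log(eN/m)$ remains between our bounds.

\begin{theorem}\label{thm:lower-gauss}
Let $n,N\ge2$ be arbitrary and let $\rho\in(0,1)$. Consider testing a standard Gaussian $N\times n$ matrix against Model~\ref{mod:gauss} with $x\sim\BG(N,\rho)$ and an independent, uniformly random $Q$. Define $\Adv_{\le D}$ using polynomials in the entries of $Y$, and let
\[
K=\min\Big\{n\rho^2,\ \frac{n^2\rho^2}{(1-\rho)^2N}\Big\}.
\]
If $D\le cK$, then $\Adv_{\le D}^2\le1+C/\sqrt K$.
\end{theorem}

\noindent For $n\ge N$ we have $K=n\rho^2$. Mao and Wein observed that thresholding the row norms succeeds when $\rho\ll n^{-1/2}$, provided that $N\rho\to\infty$. So, up to logarithms, the low-degree threshold for $n>N$ is $\rho\approx n^{-1/2}$.

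\section{Proofs of Upper Bounds}\label{sec:pf-upper}

\subsection{Proof of Proposition~\ref{prop:reduce}}

Let the columns of $U$ be a uniformly random orthonormal basis of $V\cap v^\perp$. Then $U$ is a uniform $(n-1)$-frame in $v^\perp$, and $\hat Y=[v\ \,U]O$ for an orthogonal $O$. The matrix $W'=OWO^\top$ is Wishart and independent of $U$. Partition it after the first row and column. By \cite[Theorem~3.2.10]{Muir}, the variables
\[
W'_{22},\qquad a=(W'_{22})^{-1/2}W'_{21}\sim\cN(0,I_{n-1}),\qquad r^2=W'_{11}-\|a\|^2\sim\chi^2_{N-n}
\]
are independent, and $W'_{22}$ is Wishart with $N-1$ degrees of freedom.

Since $\dim v^\perp=N-1$, the polar decomposition shows that $U(W'_{22})^{1/2}$ has independent standard Gaussian columns in $v^\perp$. Thus $G=va^\top+U(W'_{22})^{1/2}$ is standard Gaussian and independent of $r$. Expanding gives $\hat YW\hat Y^\top=r^2vv^\top+GG^\top$. Finally, two $N\times n$ matrices whose rows have the same Gram matrix differ by an orthogonal factor on the right. \qed

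\subsection{Setup and Lemmas for the Gaussian Case}

Assume the hypotheses of Theorem~\ref{thm:list}. The law of a trial is equivariant under rotations of $\RR^n$, so we may take $Q=I_n$. Then $u$ is the first coordinate vector. Write $y_i^\pm=(x_i^\pm,g_i^\pm)$ and $w=(t,h)$, and let $A_\perp$ denote a matrix $A$ with its first row and column removed.

In this subsection we study one trial, with probabilities taken over $G$ as well. Different rows are independent. The $g_i^\pm$ are independent standard Gaussian vectors, independent of the pairs $(x_i^+,x_i^-)$. Each such pair is Gaussian with means $x_i/2$, variances $3/4$, and covariance $-1/4$. Hence
\[
\EE\, e^{\alpha x_i^++\beta x_i^--(\alpha^2+\beta^2)/2}=e^{\gamma x_i-\gamma^2/2},\qquad\gamma=(\alpha+\beta)/2,
\]
and comparing coefficients gives
\begin{equation}\label{eq:mu}
\EE H_4(x_i^+)=\EE\big[H_2(x_i^+)H_2(x_i^-)\big]=\mu_i:=H_4(x_i)/16 .
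\end{equation}
We have $\sum_i\mu_i^2\le C\Sigma_4\le C\epsilon^2\Lambda^2$. By Chebyshev's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:split}
\sum_{i\in I}\mu_i\ge\Lambda/64\qquad\text{and}\qquad\sum_{i\in J}\mu_i\ge\Lambda/64 .
\end{equation}
Fix such a split. The $\mu_i$ can have both signs, so we must rule out cancellation in $e_j(T):=e_j((\mu_i)_{i\in T})$. We use a barrier argument in the style of \cite{BSS}.

\begin{lemma}\label{lem:barrier}
Let $\theta>0$, suppose that $\mu_i>-\theta$ for all $i$, and put $\Psi(T)=\sum_{i\in T}\mu_i/(\theta+\mu_i)$. If $\Psi(I)\ge\ell+1$, then every $S\subset I$ with $|S|\le\ell$ satisfies
\[
0<e_{\ell-|S|}(I\setminus S)\le e_\ell(I)\prod_{i\in S}(\theta+\mu_i)^{-1}.
\]
\end{lemma}

\begin{proof}
Deleting one element lowers $\Psi$ by less than $1$. We show by induction on $j$ that $\Psi(T)\ge j$ implies $e_j(T)>0$ and $e_j(T)\ge\theta e_{j-1}(T)$. The case $j=0$ is clear. For $j\ge1$ and $i\in T$, the induction hypothesis for $T\setminus i$ gives
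\begin{equation}\label{eq:delete}
e_{j-1}(T)=e_{j-1}(T\setminus i)+\mu_ie_{j-2}(T\setminus i)\ge(\theta+\mu_i)\,e_{j-2}(T\setminus i).
\end{equation}
Therefore
\begin{align*}
je_j(T)=\sum_{i\in T}\mu_ie_{j-1}(T\setminus i)
&=\sum_{i\in T}\big(\mu_ie_{j-1}(T)-\mu_i^2e_{j-2}(T\setminus i)\big)\\
&\ge e_{j-1}(T)\sum_{i\in T}\Big(\mu_i-\frac{\mu_i^2}{\theta+\mu_i}\Big)=\theta\,\Psi(T)\,e_{j-1}(T).
\end{align*}
As $e_{j-1}(T)>0$, this completes the induction. The lemma follows by removing the elements of $S$ one at a time with \eqref{eq:delete}, starting from $T=I$ and $j=\ell+1$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:weak}
With probability at least $9^{-4\ell}/4$, we have $B_{11}^2>\frac{\ell}{75n}\|B_\perp\|_F^2$.
\end{lemma}

\begin{proof}
Put $d=4\ell\le n$. For $w=(t,h)$ and $w'=(t',h')$, put $s=\ip h{h'}$.

\emph{The covariance kernel.} The addition formula for Hermite polynomials gives
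\[
q_i(w)=\sum_{j=0}^4\binom4jt^{4-j}H_{4-j}(x_i^+)\,\|h\|^jH_j\big(\ip h{g_i^+}/\|h\|\big).
\]
Hence $\EE q_i(w)=\mu_it^4$ and $\operatorname{Cov}(q_i(w),q_i(w'))=\sum_{j=0}^4\gamma_{ij}(tt')^{4-j}s^j$. Here $\gamma_{i0}=\operatorname{Var}H_4(x_i^+)$, and $\gamma_{ij}=\binom4j^2j!\,\EE H_{4-j}(x_i^+)^2$ for $j\ge1$. In particular $0\le\gamma_{ij}\le C(1+x_i^2)^{4-j}$. The terms of the expansion
\[
F(w)=\sum_{S\subset I,\,|S|\le\ell}e_{\ell-|S|}(I\setminus S)\,t^{d-4|S|}\prod_{i\in S}\big(q_i(w)-\EE q_i(w)\big)
\]
are orthogonal for distinct $S$. It follows that
\[
\EE[F(w)F(w')]=\sum_{b=0}^dc_b\,(tt')^{d-b}s^b,\qquad
\sum_bc_b\sigma^b=\sum_Se_{\ell-|S|}(I\setminus S)^2\prod_{i\in S}\sum_j\gamma_{ij}\sigma^j,
\]
where every $c_b\ge0$ and $c_0\ge e_\ell(I)^2$.

\emph{Bounding the coefficients.} Let $\theta=\Lambda/(192\ell)$. Since $\Sigma_4\ge N\ge\ell$, condition \eqref{eq:eps} gives $\Lambda\ge\ell/\epsilon$. So $\theta\ge1$ and $\mu_i\ge-\theta/2$. By \eqref{eq:split} and \eqref{eq:eps},
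\[
\Psi(I)\ge\sum_{i\in I}\Big(\frac{\mu_i}\theta-\frac{2\mu_i^2}{\theta^2}\Big)\ge3\ell-C\epsilon^2\ell\ge\ell+1 .
\]
Lemma~\ref{lem:barrier} now shows that $c_0>0$ and that, for $\sigma=24\sqrt{n/d}$,
\begin{equation}\label{eq:gen}
\sum_bc_b\sigma^b\le c_0\prod_{i\in I}\Big(1+\frac4{\theta^2}\sum_j\gamma_{ij}\sigma^j\Big)
\le c_0\exp\Big(\frac{C\ell^2(\Sigma_4+N\sigma^4)}{\Lambda^2}\Big)\le c_0e^{C\epsilon^2\ell}\le4^\ell c_0 .
\end{equation}

\emph{Comparing two second moments.} Let $w,w'$ be independent standard Gaussian vectors. Then $tt'$ and $s$ are independent and have vanishing odd moments. For even $b$,
\[
\alpha_b:=\EE(tt')^b=((b-1)!!)^2,\qquad\beta_b:=\EE s^b=(b-1)!!\,(n-1)(n+1)\cdots(n+b-3).
\]
By \eqref{eq:B}, with sums over even $b\le d$,
\[
\EE B_{11}^2=\sum_bc_b\,\alpha_{d-b+2}\,\beta_b,\qquad\EE\|B_\perp\|_F^2=\sum_bc_b\,\alpha_{d-b}\,\beta_{b+2}.
\]
For $b\le d/2$ we compare term by term:
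\[
\frac{\alpha_{d-b}\beta_{b+2}}{\alpha_{d-b+2}\beta_b}=\frac{(b+1)(n+b-1)}{(d-b+1)^2}\le\frac{3n}d .
\]
For $b>d/2$ we compare with the term $b=0$. We have $\beta_{b+2}\le(4dn)^{b/2+1}$. Also, $\alpha_{d+2}/\alpha_{d-b}$ is the squared product of the $b/2+1$ largest numbers among $1,3,\dots,d+1$. The geometric mean of that whole list is at least $(d/2+1)/e\ge d/6$. Therefore
\[
\frac{\alpha_{d-b}\beta_{b+2}}{\alpha_{d+2}}\le\Big(\frac{144n}d\Big)^{b/2+1}=\frac{144n}d\Big(\frac\sigma2\Big)^b\le\frac{144n}d\,4^{-\ell}\sigma^b .
\]
By \eqref{eq:gen}, the terms with $b>d/2$ contribute at most $(144n/d)\,c_0\alpha_{d+2}$. Altogether,
\[
\EE\|B_\perp\|_F^2\le\frac{147n}d\,\EE B_{11}^2 .
\]

\emph{From moments to probability.} Let $\mathcal E$ be the event in the statement. Since $\ell/(75n)=d/(300n)$,
\[
\tfrac12\EE B_{11}^2\le\EE\Big[B_{11}^2-\frac\ell{75n}\|B_\perp\|_F^2\Big]\le\EE[B_{11}^2\mathbf 1_{\mathcal E}]\le\sqrt{\EE B_{11}^4\;\PP(\mathcal E)} .
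\]
The entry $B_{11}$ is a nonzero polynomial of degree at most $d$ in Gaussian variables. So Lemma~\ref{lem:hyper}(a) gives $\PP(\mathcal E)\ge9^{-d}/4$.
\end{proof}

\begin{lemma}\label{lem:square}
On the event of Lemma~\ref{lem:weak}, some $A=A_j$ with $j\le10\log N$ satisfies
\begin{equation}\label{eq:A}
\|A\|_F=1,\qquad A_{11}^2\ge\frac{\ell}{150n},\qquad\|Au\|^2\le2|A_{11}| .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j=(A_j)_{11}$. As $\|A_j^2\|_F\le1$, we have $a_{j+1}\ge\|A_ju\|^2$. If $\|(A_0)_\perp\|_F^2\ge1/2$, then $a_0^2\ge\ell/(150n)$. Otherwise $2\|A_0u\|^2\ge1/2$, and so $a_1\ge1/4$. In both cases, $a_{j_0}^2\ge\ell/(150n)$ for some $j_0\le1$. Take the first $j\ge j_0$ with $a_{j+1}\le2|a_j|$. Since $|a_j|\le1$ throughout, $j\le1+\frac12\log_2(150n)\le10\log N$.
\end{proof}

\begin{lemma}\label{lem:spectral}
Let $A$ be a fixed symmetric matrix satisfying \eqref{eq:A}. For some $L=2^{j'}$ with $0\le j'\le10\log N$, the leading eigenvector of $M$ lies within $C\epsilon$ of $\pm u$ with probability at least $1/2$.
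\end{lemma}

\begin{proof}
Write $Au=(a,b)$, and put $\Gamma=N+a^2\Sigma_3$ and $\beta=a\sum_{i\in J}\mu_i$. We have
\[
\xi_i=aH_2(x_i^+)+2x_i^+\ip b{g_i^+}+\big(\ip{g_i^+}{A_\perp g_i^+}-\Tr A_\perp\big).
\]
Given $x_i^\pm$, this has mean $aH_2(x_i^+)$. Since $\|b\|^2\le2|a|$, its conditional second moment is
\[
a^2H_2(x_i^+)^2+4\|b\|^2(x_i^+)^2+2\|A_\perp\|_F^2\le C\big(1+a^2(x_i^+)^4\big).
\]
Using $\Sigma_1\le5N$, we obtain
\begin{equation}\label{eq:xi}
\sum_i\EE\big[\xi_i^2(1+(x_i^-)^2)\big]\le C\Gamma,\qquad\sum_i\EE\big[\xi_i^2H_2(x_i^-)^2\big]\le C(\Sigma_2+a^2\Sigma_4).
\end{equation}

We bound the three blocks of $M-\beta uu^\top$. By \eqref{eq:mu}, the sum $\sum_{i\in J}\xi_iH_2(x_i^-)$ has mean $\beta$. Together with $|\xi_i-\psi_i|\le\xi_i^2/L$ and \eqref{eq:xi}, this gives
\[
\EE|M_{11}-\beta|\le C\sqrt{\Sigma_2+a^2\Sigma_4}+C\Gamma/L .
\]
The $g_i^-$ are independent of the pairs $(\psi_i,x_i^-)$, and $|\psi_i|\le\min\{|\xi_i|,L\}$. So \eqref{eq:xi} and Lemma~\ref{lem:weighted} give
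\[
\EE\Big\|\sum_{i\in J}\psi_ix_i^-g_i^-\Big\|\le C\sqrt{n\Gamma},\qquad\EE\|M_\perp\|\le C\sqrt{n\Gamma}+CnL .
\]
Since $1\le\Gamma/n\le126N^3$, one of the allowed values of $L$ is within a factor $2$ of $\sqrt{\Gamma/n}$. By \eqref{eq:eps} and $a^2\ge\ell/(150n)$, both $n\Gamma$ and $\Sigma_2+a^2\Sigma_4$ are at most $C\epsilon^2a^2\Lambda^2$. By \eqref{eq:split}, $|\beta|\ge|a|\Lambda/64$. Hence $\EE\|M-\beta uu^\top\|\le C\epsilon|\beta|$. Markov's inequality and the Davis--Kahan theorem finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}}

Given the split, $B$ is independent of the rows in $J$. By \eqref{eq:split} and Lemmas~\ref{lem:weak}--\ref{lem:spectral}, one trial succeeds with probability at least $p=9^{-4\ell}/16$ on average over $G$. All trials share the same $G$, so we need a bound that holds for most values of $G$.

A trial depends on $G$ only through $\bar G=(G+Z_\circ)/\sqrt2$, where $Z_\circ$ consists of the last $n-1$ columns of $Z$. Let $f(\bar G)\in[0,1]$ be the probability of success given $\bar G$. The probability of success given $G$ is then $Tf(G)=\EE[f(\bar G)\mid G]$. By Lemma~\ref{lem:hyper}(b),
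\[
\EE\,(Tf)^{-1/3}\le\frac1{\EE f^{1/3}}\le\frac1{\EE f}\le\frac1p .
\]
By Markov's inequality, $Tf(G)\ge(p/N)^3$ with probability at least $1-1/N$. For such $G$, the probability that all the trials fail is at most $1/N$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:unique}
If $k\le N-n$, then almost surely every vector of $V$ with at least $n$ zeros is a multiple of $v$. If $k>N-n$ and $n\ge2$, then $V$ contains another direction at least as sparse as $v$.
\end{lemma}

\begin{proof}
Let $V$ be the column span of $[v\ \,G]$, and suppose that $tv+Gh$ vanishes on a set $S$ of size $n$. If $v_S\ne0$, the square matrix $[v_S\ \,G_S]$ is almost surely invertible. If $v_S=0$, then $G_Sh=0$, and $G_S$ almost surely has full column rank. Either way $h=0$. For the second claim, take $n-1$ coordinates that include a point of the support of $v$. Some nonzero vector of $V$ vanishes on them, whereas $v$ has at most $n-1$ zeros.
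\end{proof}

\begin{lemma}\label{lem:lp}
Let $V=\RR x\oplus U$, let $\phi(x)\ne0$, and let $\nu:U\to[0,\infty)$. Suppose that for all $t\in\RR$ and nonzero $g\in U$,
\[
\|tx+g\|_1\ge|t|\,\|x\|_1+\nu(g)\qquad\text{and}\qquad\|x\|_1|\phi(g)|<|\phi(x)|\,\nu(g).
\]
Then $\LP(\phi)=x/\phi(x)$.
\end{lemma}

\begin{proof}
If $z=tx+g$ is feasible and $g\ne0$, then $\|x\|_1\le\|x\|_1(|t\phi(x)|+|\phi(g)|)<|\phi(x)|\,\|z\|_1$.
\end{proof}

By Lemma~\ref{lem:unique}, the output of \textsc{Recover} is almost surely correct, and (R1) finds $v$ once $4\ell\ge\min\{k,n\}$. In the rest of the proof, $C$ may depend on $\eta$. Choose a small constant $c_0=c_0(\eta)$, then a large constant $C_1=C_1(c_0)$, and set $\ell=\lceil C_1(1+\kappa)\rceil$. It suffices to show that level $\ell$ produces a multiple of $v$ with the stated probability.

We may assume that $4\ell<\min\{k,n\}$. Then $\kappa=\kappa_0\log(eN/m)$, and $N>C_1$ is large.

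\subsubsection*{Large subspaces: $n>c_0\delta^2N$}
If $\rho\ge1/2$, then $\kappa_0\ge c_0n/4$, which contradicts $4\ell<n$. So $\rho<1/2$ and $n\ge c_0N/4$, and
\begin{equation}\label{eq:large}
k>\ell\ge C_1\Big(\frac{c_0}4\Big)^2\,\frac{k^2}m\log\frac{eN}m .
\end{equation}
Let $U$ be the span of the $n-1$ Gaussian vectors in Model~\ref{mod:orth}. By Lemma~\ref{lem:kgg}, with probability at least $1-2e^{-cm}$, all $g\in U$ satisfy $\|g\|\le\omega\|g\|_1$, where $\omega^2=C\log(eN/m)/m$. For large $C_1$, \eqref{eq:large} forces $m$ to exceed a large multiple of $\log N$, so $2e^{-cm}\le1/N$. It also gives $16\omega^2k^2\le\ell<k$. The $\ell_1$ norm of $g$ on the support of $v$ is at most $\sqrt k\|g\|$, and hence
\[
\|tv+g\|_1\ge|t|\,\|v\|_1+\|g\|_1-2\sqrt k\,\|g\|\ge|t|\,\|v\|_1+\frac{\|g\|}{2\omega}.
\]
Let $a$ equal $\sign(v)$ on the $\ell$ largest entries of $|v|$ and zero elsewhere. Then $\ip av\ge(\ell/k)\|v\|_1$ and $|\ip ag|\le\sqrt\ell\,\|g\|$. Since $\sqrt\ell>2\omega k$, Lemma~\ref{lem:lp} shows that (R2) finds $v$.

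\subsubsection*{Small subspaces: $n\le c_0\delta^2N$}
Write $Y=[x\ \,G]Q$ with $x=rv$, as in Proposition~\ref{prop:reduce}. By equivariance we take $Q=I_n$. By Chebyshev's inequality and Lemma~\ref{lem:sharp}, with probability at least $1-C/(\delta^2N)$,
\begin{equation}\label{eq:good}
|r^2-N|\le2c_0\delta N,\qquad\|tx+Gh\|_1\ge|t|\,\|x\|_1+\tfrac12\delta N\|h\|\quad\text{for all }t,h.
\end{equation}
In particular $\|x\|_1\le r\sqrt k\le1.1N\sqrt\rho$. Apply Lemma~\ref{lem:lp} with $\nu(Gh)=\frac12\delta N\|h\|$. It shows that
\begin{equation}\label{eq:round}
\LP(\phi_w)\text{ is a multiple of }v\text{ for every unit vector }w=(t,h)\text{ with }\|h\|\le\delta/10 .
\end{equation}
Below, Theorem~\ref{thm:list} is applied conditionally on $x$, and the failure probabilities are added. There are two cases, and together they cover (a) and (b).

\subsubsection*{Small subspaces, arbitrary $v$ with $\rho\le1/3-\eta$}
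Put $\bar n=\max\{n,\sqrt N\}$, so that $\bar n\le c_0N$ and $\rho^2\bar n^2/N\le1+\kappa$. Let $S$ index the $\ell$ largest entries of $|v|$.

Suppose first that $\|x_S\|^2\ge256\rho\bar n$. Round $Nv_S/\|v_S\|$ to an integer vector $a$ supported on $S$. Then $\ip ax\ge\frac12\|a\|\|x_S\|\ge8\|a\|\sqrt{\rho\bar n}$. Since $a$ does not depend on $G$, we have $\|G^\top a\|\le2\sqrt{\bar n}\,\|a\|$ with probability at least $1-e^{-\sqrt N/2}$. As $\delta\ge2/3$, every $h\ne0$ then satisfies
\[
\|x\|_1|\ip a{Gh}|\le2.2N\sqrt{\rho\bar n}\,\|a\|\|h\|<\ip ax\cdot\tfrac12\delta N\|h\| .
\]
By Lemma~\ref{lem:lp}, (R2) finds $v$.

Suppose instead that $\|x_S\|^2<256\rho\bar n$. Delete the rows in $S$, and let $\tilde x$ be what remains of $x$. Then
\[
\|\tilde x\|^2=(1+O(c_0))N,\qquad1+\|\tilde x\|_\infty^2\le b:=1+256\rho\bar n/\ell .
\]
By Cauchy--Schwarz, $\|\tilde x\|_4^4\ge(1-O(c_0))N/\rho$. With $\Lambda$ and $\Sigma_j$ computed from $\tilde x$, it follows that
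\[
\Lambda\ge\|\tilde x\|_4^4-(3+O(c_0))N\ge(1-3\rho-O(c_0))\|\tilde x\|_4^4\ge\eta\|\tilde x\|_4^4\ge\frac{\eta N}{2\rho}.
\]
Hence $\Sigma_2\le C\Lambda$, $\Sigma_3\le Cb\Lambda$, and $\Sigma_4\le Cb^2\Lambda$. Using $\ell\le n$, we get
\[
\epsilon^2\le C\Big(\frac{n^2\rho^2}{N\ell}+\frac{\rho nb}N+\frac{\rho\ell b^2}N\Big)\le C\Big(\frac nN+\frac{\rho^2\bar n^2}{N\ell}\Big)\le C\Big(c_0+\frac1{C_1}\Big),
\]
where $C$ does not depend on $c_0$ or $C_1$. By Theorem~\ref{thm:list}, with probability at least $1-4/N$ the list contains a vector within $1/20\le\delta/10$ of $u$. By \eqref{eq:round}, (R3) finds $v$.

\subsubsection*{Small subspaces, $v\sim\SG(N,k)$ with $\rho>1/4$}
Condition on the support. Write $x=\lambda x'$, where $x'$ has i.i.d.\ $\cN(0,1)$ entries on the support, $x'$ is independent of $(r,G)$, and $\lambda=r/\|x'\|$. By Chebyshev's inequality, with probability at least $1-C/(\delta^2N)$,
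\[
\big|\|x'\|^2-k\big|\le c_0\delta N,\qquad\big|\|x'\|_4^4-3k\big|\le c_0\delta N,\qquad\|x'\|_8^8\le106N .
\]
Then $\lambda^2=\rho^{-1}+O(c_0\delta)\in[1,1+5\delta]$. Moreover, $\Sigma_3\le\Sigma_4\le CN$ and $\Lambda=3\delta N/\rho+O(c_0\delta N)\ge\delta N$. So
\[
\epsilon^2\le C\Big(\frac{\kappa_0}\ell+\frac n{\delta^2N}\Big)\le C\Big(\frac1{C_1}+c_0\Big),
\]
with an absolute $C$. By Theorem~\ref{thm:list} with no rows deleted, with probability at least $1-2/N$ the list contains a vector within $1/20$ of $u$. Since $\delta$ may be small, we still have to reach the region in \eqref{eq:round}.

Apply Lemma~\ref{lem:uniform} to the rows of $[x'\ \,G]$ with $\theta=\delta/600$, and rescale the first coordinate by $\lambda\le2.2$. With probability at least $1-e^{-c\delta^2N}$, every unit vector $w=(t,h)$ with $s=\|h\|>0$ satisfies
\[
\bigg\|\Phi(w)-\sqrt{\frac2\pi}\Big(\frac{\rho\,(\lambda^2t,h)}R+\frac{\delta\,(0,h)}s\Big)\bigg\|\le\frac\delta{10},\qquad R=\sqrt{\lambda^2t^2+s^2}\ge1 .
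\]
In particular $\|\Phi(w)\|\le2$. The vector $u-tw=(s^2,-th)$ has norm $s$. So, if $t>0$ and $s\le1/10$,
\[
\ip u{(I_n-ww^\top)\Phi(w)}\le\sqrt{\frac2\pi}\,ts\Big(\frac{\rho(\lambda^2-1)s}R-\delta\Big)+\frac{s\delta}{10}\le-\frac{s\delta}4 .
\]
The denominator in \eqref{eq:descent} is at most $\sqrt{1+4N^{-4}}$. While $s\ge\delta/10$, each step therefore increases $t$ by at least $N^{-2}\delta^2/40-4N^{-4}$. This exceeds $N^{-4}$, because $\delta^2\ge1/N$ and $N$ is large. Hence some iterate has $s<\delta/10$, and (R3) finds $v$ by \eqref{eq:round}. \qed

\section{Proofs of Lower Bounds}\label{sec:pf-lower}

\subsection{Setup and Lemmas for Low-Degree Lower Bounds}

For a random vector $x\in\RR^N$, define its Hermite weight at degree $2j$ by
\[
\cW_j=\sum_{|\alpha|=2j}\frac1{\alpha!}\Big(\EE\prod_{i=1}^NH_{\alpha_i}(x_i)\Big)^2 .
\]

\begin{lemma}\label{lem:weights}
Let $x$ have i.i.d.\ $\cN(0,1/\rho)$ entries on a random support $T$, and let $\delta=1-\rho$. Suppose that $T$ is uniform of size $N\rho$, or that $T$ contains each point independently with probability $\rho$. If $\tau>0$ and
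\[
1\le j\le K\le\min\Big\{\frac{4\rho^2}\tau,\ \frac{\rho^2}{\tau^2\delta^2N}\Big\},
\]
then $(\tau j)^j\,\cW_j\le\big(8e\sqrt{j/K}\big)^j$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:Wgen}
\sum_j\cW_jz^j\le\exp(3z^2N\delta^2/\rho^2)\qquad\text{for }0<z\le\rho^2/2,
\end{equation}
because we can then take $z=\tau\sqrt{jK}/8$.

Let $\zeta_i=\mathbf 1\{i\in T\}/\rho-1$, and define $\zeta_i'$ from an independent copy $T'$. Given $T$, the odd Hermite moments of $x_i$ vanish, and $\EE[H_{2b}(x_i)\mid T]=(2b-1)!!\,\zeta_i^b$. Since $|z\zeta_i\zeta_i'|\le1/2$, the binomial series gives
\[
\sum_j\cW_jz^j=\EE\prod_{i=1}^N(1-z\zeta_i\zeta_i')^{-1/2}.
\]
In the independent case, \eqref{eq:Wgen} follows from $\EE\zeta_i=0$, $\EE\zeta_i^2=\delta/\rho$, and the bound $(1-y)^{-1/2}\le1+y/2+y^2$ for $|y|\le1/2$.

In the uniform case, let $X=|T\cap T'|-N\rho^2$ and $a=\delta/\rho-1$. We have $\sum_i\zeta_i=0$ and $\zeta_i^2=a\zeta_i+\delta/\rho$. Thus
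\[
\sum_i\zeta_i\zeta_i'=\frac X{\rho^2},\qquad\sum_i(\zeta_i\zeta_i')^2=\frac{a^2X+N\delta^2}{\rho^2}.
\]
Now use $(1-y)^{-1/2}\le e^{(y+y^2)/2}$ for $|y|\le1/2$. The product is at most $\exp(\gamma X+z^2N\delta^2/(2\rho^2))$, where $\gamma=(z+z^2a^2)/(2\rho^2)\le z/\rho^2\le1$.

If $\rho\le1/2$, Lemma~\ref{lem:hoeffding} gives $\EE e^{\gamma X}\le\exp(\gamma^2N\rho^2\delta)\le\exp(2\gamma^2N\rho^2\delta^2)$. The last bound also holds for $\rho>1/2$, since $X$ is unchanged when both sets are complemented. This proves \eqref{eq:Wgen}.
\end{proof}

Let $\mathcal H_d$ be the space of homogeneous harmonic polynomials of degree $d$ on $\RR^N$. Let $\|\cdot\|_S$ be the $L^2$ norm for the uniform probability measure on the sphere. We write $(a)_j=a(a+1)\cdots(a+j-1)$. The eigenvalues in the next lemma come from the classical Radon transform between a sphere and a Grassmannian.

\begin{lemma}\label{lem:radon}
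In Problem~\ref{prob:detect} with $2\le n<N$, we have $\Adv_{\le D}^2\le1+\sum_{1\le j\le D}\lambda_j\omega_j$, where
\[
\lambda_j=\frac{(\frac12)_j(\frac m2)_j}{(\frac n2)_j(\frac{N-1}2)_j},\qquad\omega_j=\sup\big\{(\EE_{v\sim\pi}\,p(v))^2:\ p\in\mathcal H_{2j},\ \|p\|_S=1\big\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Rf(v)$ be the mean of $f(V)$ over uniform subspaces $V\ni v$. As $f$ ranges over polynomials of degree at most $D$ in the projector, the functions $\mathcal Rf$ form a finite-dimensional, rotation-invariant space of even continuous functions. This space is therefore a sum of spaces $\mathcal H_{2j}$. Along a great circle, $\mathcal Rf$ is a trigonometric polynomial of degree at most $2D$. Since $\mathcal H_{2j}$ contains $\operatorname{Re}(v_1+\mathrm iv_2)^{2j}$, only $j\le D$ can occur.

The adjoint $\mathcal R^*$ averages a function over the unit sphere of $V$. By the Funk--Hecke formula, $\mathcal R\mathcal R^*$ acts on $\mathcal H_{2j}$ as the scalar $\EE\,P_{2j}(t)$. Here $t$ is the inner product of two independent uniform unit vectors in $\RR^n$, and
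\[
P_{2j}(t)={}_2F_1\big(-j,\,j+\tfrac{N-2}2;\,\tfrac{N-1}2;\,1-t^2\big)
\]
is the normalized Gegenbauer polynomial. We have $\EE(1-t^2)^i=(\frac{n-1}2)_i/(\frac n2)_i$. So the scalar is
\[
{}_3F_2\big(-j,\,j+\tfrac{N-2}2,\,\tfrac{n-1}2;\ \tfrac{N-1}2,\,\tfrac n2;\ 1\big).
\]
This equals $\lambda_j$ by the Pfaff--Saalsch\"utz identity
\[
{}_3F_2(-j,a,b;\,c,1+a+b-c-j;\,1)=\frac{(c-a)_j(c-b)_j}{(c)_j(c-a-b)_j}.
\]

Let $(p_{ji})_i$ be an orthonormal basis of $\mathcal H_{2j}$. The functions $\mathcal R^*p_{ji}/\sqrt{\lambda_j}$ are orthonormal in $L^2(\cQ)$, and
\[
\EE_\cP f=\EE_\pi\mathcal Rf=\sum_{j\le D}\sum_i\ip f{\mathcal R^*p_{ji}}\,\EE_\pi p_{ji}.
\]
Since $\sum_i(\EE_\pi p_{ji})^2=\omega_j$, the Cauchy--Schwarz and Bessel inequalities give the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume that $D\ge1$, so that $n\ge2$. In both parts $j\le D\le k\le m$, and therefore
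\begin{equation}\label{eq:lambda}
\lambda_j=\prod_{i=0}^{j-1}\frac{(2i+1)(m+2i)}{(n+2i)(N-1+2i)}\le\Big(\frac{12jm}{nN}\Big)^j .
\end{equation}
Let $p\in\mathcal H_{2j}$ with $\|p\|_S=1$. For $g\sim\cN(0,I_N)$,
\begin{equation}\label{eq:pnorm}
\EE\,p(g)^2=\EE\|g\|^{4j}\le(5N)^{2j}.
\end{equation}
Being harmonic and homogeneous, $p$ is a combination of Hermite polynomials of total degree $2j$.

\subsubsection*{Part (a)}
Write $v=x/\|x\|$, with $x$ as in the uniform case of Lemma~\ref{lem:weights}. The norm $\|x\|$ is independent of $v$, and $\EE\|x\|^{2j}\ge N^j$. So $|\EE p(v)|\le N^{-j}|\EE p(x)|$. Cauchy--Schwarz in the Hermite basis and \eqref{eq:pnorm} then give $\omega_j\le25^j\cW_j$.

We apply Lemma~\ref{lem:weights} with $\tau=m/(nN)$. First, $\rho^2/(\tau^2\delta^2N)=\kappa_0N/m\ge K$. Second, $4\rho^2/\tau=4nN\rho^2/m$ is at least $\kappa_0$ if $\rho\le1/2$, and at least $n$ otherwise. The lemma and \eqref{eq:lambda} give $\lambda_j\omega_j\le(C\sqrt{j/K})^j$. For small $c$,
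\begin{equation}\label{eq:sum}
\sum_{1\le j\le cK}\big(C\sqrt{j/K}\big)^j\le\sum_{j\ge1}2^{1-j}\,C\sqrt{j/K}\le\frac{C'}{\sqrt K}.
\end{equation}
Lemma~\ref{lem:radon} completes the proof of (a).

\subsubsection*{Part (b)}
Write $p(v)=\ip{\mathbf p}{v^{\otimes2j}}$ with $\mathbf p$ a symmetric traceless tensor. Then $\EE p(g)^2=(2j)!\,\|\mathbf p\|_F^2$. So, for independent $v,v'\sim\pi$,
\[
\omega_j\le(5N)^{2j}\,\EE\ip v{v'}^{2j}/(2j)! .
\]
Let $T,T'$ be the two supports. For $s>0$, the assumptions on $\pi$ and Lemma~\ref{lem:hoeffding} give
\[
\frac{(sk/4)^{2j}}{(2j)!}\,\EE\ip v{v'}^{2j}\le\EE\,e^{sk\ip v{v'}/4}\le\EE(\cosh s)^{|T\cap T'|}\le\exp\Big(\frac{k^2}N(\cosh s-1)\Big).
\]
Choose $s$ so that $\cosh s-1=jN/k^2$. By \eqref{eq:lambda} and $n\ge N/2$,
\[
\lambda_j\omega_j\le\Big(\frac{Cjm}{s^2k^2}\Big)^j=\Big(C\,\frac mN\cdot\frac{\cosh s-1}{s^2}\Big)^j .
\]
Admissibility gives $n\le\delta N$, so $\kappa_0\le k^2/m$. Thus $j\le\kappa$ implies $s\le s_*$, where $\cosh s_*-1=\frac Nm\log\frac{eN}m$. The function $(\cosh s-1)/s^2$ is increasing, and $s_*\ge\log(N/m)$. Hence $\lambda_j\omega_j\le(C/\log(N/m))^j$. Summing over $j$ in Lemma~\ref{lem:radon} proves (b). \qed

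\subsection{Proof of Theorem~\ref{thm:lower-gauss}}

Let $u,u'$ be independent uniform unit vectors in $\RR^n$. Mao and Wein \cite[Section~6]{MW} prove that
\[
\Adv_{\le D}^2=\sum_{0\le j\le D/2}\EE\ip u{u'}^{2j}\,\cW_j\qquad\text{and}\qquad\EE\ip u{u'}^{2j}\le(2j/n)^j .
\]
Apply the independent case of Lemma~\ref{lem:weights} with $\tau=1/n$, and sum as in \eqref{eq:sum}. \qed

\appendix

\section{Additional Proofs}

The first lemma is a form of the inequality used for rounding in \cite{QSW}.

\begin{lemma}\label{lem:sharp}
Let $x\in\RR^N$ have $\delta N$ zeros, let $n\le c\delta^2N$, and let $G\in\RR^{N\times(n-1)}$ be standard Gaussian. With probability at least $1-e^{-c\delta^2N}$, we have $\|tx+Gh\|_1\ge|t|\,\|x\|_1+\frac12\delta N\|h\|$ for all $t$ and $h$.
\end{lemma}

\begin{proof}
Let $S$ be the zero set of $x$. Then $\|tx+Gh\|_1\ge|t|\,\|x\|_1+X\|h\|$, where
\[
X=\min_{\|h\|=1}\big(\|G_Sh\|_1-|\ip{\sign x}{Gh}|\big).
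\]
Symmetrization and contraction give $\EE\min_{\|h\|=1}\|G_Sh\|_1\ge\sqrt{2/\pi}\,\delta N-4\sqrt{nN}$. Also $\EE\|G^\top\sign x\|\le\sqrt{nN}$. So $\EE X\ge0.7\delta N$. The variable $X$ is a $\sqrt N$-Lipschitz function of $G$, and Gaussian concentration finishes the proof.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $y_1,\dots,y_N\in\RR^n$ be independent centered Gaussian vectors with covariances at most $I_n$. Put $\Phi(w)=\frac1N\sum_i\sign(\ip w{y_i})y_i$. For $0<\theta\le1/4$, with probability at least $1-e^{Cn-6\theta^2N}$, we have $\sup_w\|\Phi(w)-\EE\Phi(w)\|\le24\theta$.
\end{lemma}

\begin{proof}
Fix a unit vector $a$, and let $\varepsilon_i$ be independent uniform signs. Put
\[
X=N\sup_w|\ip a{\Phi(w)-\EE\Phi(w)}|,\quad R=\sup_w\Big|\sum_i\varepsilon_i\ip a{y_i}\sign\ip w{y_i}\Big|,\quad\sigma^2=\sum_i\ip a{y_i}^2 .
\]
Halfspaces through the origin have VC dimension $n$. Dudley's inequality and the covering bound for VC classes \cite[Chapter~8]{Ver}, with weights $\ip a{y_i}^2/\sigma^2$, give $\EE_\varepsilon R\le C\sqrt n\,\sigma$. By symmetrization and bounded differences,
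\[
\EE e^{\theta X}\le\EE e^{2\theta R}\le\EE e^{2C\theta\sqrt n\sigma+2\theta^2\sigma^2}\le e^{C^2n}\,\EE e^{3\theta^2\sigma^2}\le e^{C^2n+6\theta^2N}.
\]
So $\PP\{X>12\theta N\}\le e^{C^2n-6\theta^2N}$. Take a union bound over $a$ in a $1/2$-net of the sphere of size at most $5^n$.
\end{proof}

\section{Probability and Linear Algebra Tools}

\begin{lemma}[Hypercontractivity \cite{OD} and its reverse \cite{Bor}]\label{lem:hyper}
Let $g,g'$ be independent standard Gaussian vectors.
\begin{enumerate}
\item[(a)] A polynomial $f$ of degree at most $d$ satisfies $\EE f(g)^4\le9^d(\EE f(g)^2)^2$.
\item[(b)] For $f\ge0$, let $T_\varrho f(g)=\EE_{g'}f(\varrho g+\sqrt{1-\varrho^2}\,g')$. If $q<p<1$ and $\varrho^2\le(1-p)/(1-q)$, then $\|T_\varrho f\|_q\ge\|f\|_p$. In particular, $T=T_{1/\sqrt2}$ satisfies $\EE(Tf)^{-1/3}\le1/\EE f^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:weighted}
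For fixed weights $\psi_i$ and independent $g_i\sim\cN(0,I_n)$,
\[
\EE\Big\|\sum_i\psi_i(g_ig_i^\top-I_n)\Big\|\le C\big(\sqrt n\,\|\psi\|+n\|\psi\|_\infty\big).
\]
\end{lemma}

\begin{proof}
For a fixed unit vector, Bernstein's inequality bounds the quadratic form in absolute value by $C(\sqrt t\,\|\psi\|+t\|\psi\|_\infty)$ with probability at least $1-2e^{-t}$. Take a union bound over a $1/4$-net of size at most $9^n$, and integrate the tail.
\end{proof}

\begin{lemma}[Kashin, Garnaev--Gluskin; see {\cite[Chapters~9 and~10]{FR}}]\label{lem:kgg}
Let $U\subset\RR^N$ be a uniformly random subspace of codimension at least $m$. With probability at least $1-2e^{-cm}$, every $g\in U$ satisfies $\|g\|\le C\sqrt{\log(eN/m)/m}\,\|g\|_1$.
\end{lemma}

\begin{lemma}[Hoeffding {\cite[Theorem~4]{Hoe}}]\label{lem:hoeffding}
Let $T,T'$ be independent uniform $k$-subsets of $[N]$, and let $X$ be binomial with parameters $k$ and $k/N$. Then $\EE f(|T\cap T'|)\le\EE f(X)$ for every convex $f$.
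\end{lemma}

\end{document}
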